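\documentclass[runningheads,11pt,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Tight Bounds for Coalitions in Bilateral Metric Network Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Selfish agents tend to build better networks when they may act in groups. We determine how this effect depends on the group size in the bilateral generalized network creation game with metric weights. In this game, $n$ agents minimize their distances to all others plus their spending on edges, and an edge costs each of its endpoints $\alpha$ times its length. For coalitions of arbitrary size, Gawendowicz, Lenzner, and Weyand bounded the price of anarchy by $\bigO(\min\{n,\sqrt\alpha+\alpha^{3/2}/n\})$, which left a polynomial gap for $n<\alpha<n^2$.

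We prove that for coalitions of at most $k$ agents the price of anarchy is $\Theta(\min\{n,\sqrt\alpha+\alpha/k\})$, for all $\alpha\ge1$ and $2\le k\le n$. For strong equilibria this gives the tight bound $\Theta(\min\{n,\sqrt\alpha\})$, which improves both the known upper and the known lower bound and refutes the conjectured value. It also shows that coalitions of about $\sqrt\alpha$ agents are as effective as arbitrary ones. Finally, we show that the bound for strong equilibria does not extend to neighborhood equilibria, which disproves a second conjecture.
\end{abstract}

\section{Introduction}

Large communication networks are assembled by many independent operators, each of which pays for its own links and cares about its own connectivity. Network creation games, starting with the model of Fabrikant, Luthra, Maneva, Papadimitriou, and Shenker~\cite{NCG}, treat such networks as equilibria of a game. The resulting loss of efficiency is measured by the price of anarchy (PoA)~\cite{PoA}, the worst ratio between the cost of an equilibrium and the cost of an optimal network.

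Physical links have lengths, and they require the consent of both ends. Both features are present in the \emph{bilateral generalized network creation game} (BGNCG) of Gawendowicz, Lenzner, and Weyand~\cite{GLW}. They show that cooperation does not lower the PoA asymptotically if the lengths are arbitrary, but that it does if the lengths are metric. Their work leaves two basic questions about the metric case open. What is the PoA when edges are expensive, so that their price dominates the social cost? And how many agents have to cooperate to obtain the improvement?

In this paper, we answer both questions by determining the PoA up to a constant factor for every number of agents, every edge price, and every coalition size.

\subsection{Model and Notation}

An instance of the \emph{metric BGNCG} (M-BGNCG) consists of a parameter $\alpha$ and a complete host graph on a set $V$ of $n\ge2$ agents. Its edge weights, or lengths, $w(u,v)\ge0$ satisfy the triangle inequality and are not all zero. We set $w(u,u)=0$. We assume $\alpha\ge1$ throughout, since otherwise the PoA is at most $2$ by Theorem~\ref{thm:known}.

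A \emph{network} $G$ is a spanning subgraph of the host graph. We write $w(G)$ for its total weight and $d_G$ for its shortest-path distance, which is infinite between different components. Let $d_G(u,S)=\sum_{v\in S}d_G(u,v)$. The cost of agent $u$ is the sum of her \emph{edge cost} and her \emph{distance cost},
\[
\cost(u,G)=\alpha\sum_{v:\,\{u,v\}\in E(G)}w(u,v)+d_G(u,V).
\]
The \emph{social cost} is $\cost(G)=\sum_{u\in V}\cost(u,G)$, and $\OPT$ is a network that minimizes it.

A \emph{move} of a coalition $\Gamma\subseteq V$ deletes edges that have at least one endpoint in $\Gamma$ and adds edges that have both endpoints in $\Gamma$. It is \emph{improving} if it strictly lowers the cost of every member of $\Gamma$. As in~\cite{GLW}, equilibria are understood to be connected. We use the following solution concepts.
\begin{itemize}
\item[$\bullet$] \textbf{Pairwise Stability (PS)~\cite{JW}:} No agent improves by deleting one incident edge, and no two agents both improve by adding the edge between them.
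\item[$\bullet$] \textbf{Bilateral Neighborhood Equilibrium (BNE)~\cite{FGLZ}:} No agent $u$ can delete some of her edges and add edges to a set $A$ of non-neighbors so that $u$ and all agents in $A$ strictly improve.
\item[$\bullet$] \textbf{Bilateral $k$-Strong Equilibrium ($k$-BSE)~\cite{FGLZ}:} No coalition of at most $k$ agents has an improving move. Here $2\le k\le n$. For $k=n$ this is the \emph{bilateral strong equilibrium} (BSE).
\end{itemize}
A network in BSE is in BNE and in $k$-BSE for every $k$, and each of these concepts implies PS. The PoA of a solution concept is the supremum of $\cost(G)/\cost(\OPT)$ over all instances with the given $n$ and $\alpha$ and all their equilibria $G$. All constants in asymptotic notation are absolute.

\subsection{Related Work}

Network creation on weighted host graphs was introduced, with unilateral edge formation, by Bil\`o, Friedrich, Lenzner, and Melnichenko~\cite{GNCG}. Their lower bound and the upper bound of Friedemann, Friedrich, Gawendowicz, Lenzner, Melnichenko, Peters, Stephan, and Vaichenker~\cite{Euclid} show that the PoA of that game is $\Theta(\alpha)$.

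Coalitions have mostly been studied with unit weights. In the unilateral game, Andelman, Feldman, and Mansour~\cite{AFM} bound the PoA of strong equilibria by $2$, and Janus and de Keijzer~\cite{JK} give a lower bound of $3/2$. The bilateral game is due to Corbo and Parkes~\cite{CP}. For $\alpha\le n^2$, its PoA for PS is $\Theta(\min\{\sqrt\alpha,n/\sqrt\alpha\})$~\cite{CP,DHMZ}. Friedrich, Gawendowicz, Lenzner, and Zahn~\cite{FGLZ} define BNE and $k$-BSE for this game and prove, among other results, that trees in $3$-BSE have constant PoA.

Closest to our paper is the work of Gawendowicz, Lenzner, and Weyand~\cite{GLW}, which to our knowledge contains the best previous bounds for the M-BGNCG. They show that the PoA for PS is $\Theta(\min\{n,\alpha\})$. For BSE and $\alpha\le n^2$ they prove
\[
\Omega\Big(\frac{n\sqrt\alpha}{n+\alpha}+\frac\alpha n\Big)
\qquad\text{and}\qquad
\bigO\Big(\min\Big\{n,\ \sqrt\alpha+\frac{\alpha\sqrt\alpha}{n}\Big\}\Big),
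\]
and they conjecture that the lower bound is tight. Their upper bound uses coalitions of $\Omega(n)$ agents, a size that they expect to be necessary. For BNE they prove the lower bound $\Omega(\min\{n,\sqrt\alpha\})$ and conjecture that the PoA is $\Theta(\sqrt\alpha)$, or at least $o(\alpha)$. They also show that without the triangle inequality the PoA is $\Theta(\alpha)$ for all of these concepts.

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is that the PoA of the M-BGNCG for networks in $k$-BSE is
\[
\Theta\Big(\min\Big\{n,\ \sqrt\alpha+\frac\alpha k\Big\}\Big)
\qquad\text{for all }\alpha\ge1\text{ and }2\le k\le n.
\]
Table~\ref{tab:results} compares our results with the earlier bounds.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{6pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Concept & Range & Previous bounds~\cite{GLW} & This paper\\
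\midrule
BSE & $\alpha\le n$ & $\Theta(\sqrt\alpha)$ & $\Theta(\sqrt\alpha)$ already for $k\ge\sqrt\alpha$\\
BSE & $n\le\alpha\le n^2$ & $\Omega(n/\sqrt\alpha+\alpha/n)$ & $\Theta(\sqrt\alpha)$ [Cor.~\ref{cor:bse}]\\
 & & $\bigO(\min\{n,\alpha^{3/2}/n\})$ & \\
$k$-BSE & all & $\bigO(\min\{n,\alpha\})$ & $\Theta(\min\{n,\sqrt\alpha+\alpha/k\})$ [Thm.~\ref{thm:main}]\\
\midrule
BNE & $\alpha\le\sqrt n$ & $\Omega(\sqrt\alpha)$, $\bigO(\alpha)$ & $\Theta(\alpha)$ [Thm.~\ref{thm:bne}]\\
BNE & $\sqrt n\le\alpha\le n$ & $\Omega(\sqrt\alpha)$, $\bigO(\alpha)$ & $\Omega(\sqrt n+\alpha^{2/3})$ [Thm.~\ref{thm:bne}]\\
\bottomrule
\end{tabular}
\medskip
\caption{Previous and new bounds on the PoA of the M-BGNCG.}
\label{tab:results}
\end{table}

For BSE, we improve both the upper and the lower bound whenever $\alpha\in\omega(n)\cap o(n^2)$, so the conjectured formula fails in this whole range. At $\alpha=n^{4/3}$, for example, the PoA was known to lie between $\Omega(n^{1/3})$ and $\bigO(n)$, and we show that it is $\Theta(n^{2/3})$. Moreover, the coalition size that gives the full benefit of cooperation is about $\sqrt\alpha$, however large $n$ is.

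The main new step in the upper bound compares the weight of an equilibrium with a minimum spanning tree of the host graph. It uses a move in which all members but one trade a long bridge for short edges, while the remaining member pays for a single very short edge. The lower bound rests on a path with geometrically growing edge lengths, which no coalition can rewire.

We also disprove both forms of the conjecture on BNE. This separates the PoA of BNE from that of BSE for all $\alpha\in\omega(1)$ with $\alpha\le n$.

\section{Preliminaries}

We measure an instance by two quantities. Let $M$ be the weight of a minimum spanning tree of the host graph. Let $v^\ast$ be a node that minimizes $\sum_{u}w(v^\ast,u)$, and put
\[
r(u)=w(v^\ast,u),\qquad D=\sum_{u\in V}r(u).
\]
Both $M$ and $D$ are positive. The quantity $D$ and part (c) of the next lemma are taken from~\cite{GLW}. Part (d) is the classical tree-doubling argument; see~\cite{RSL}.

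\begin{lemma}\label{lem:metric}
Every M-BGNCG instance has the following properties.
\begin{enumerate}
\item[(a)] $\cost(\OPT)\ge2\alpha M+nD$.
\item[(b)] Every edge has length at most $M$.
\item[(c)] Every simple path has length at most $2D$.
\item[(d)] There is a map $\pi\colon V\to[0,2M]$ with $w(u,v)\le|\pi(u)-\pi(v)|$ for all $u,v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality, every walk from $u$ to $v$ has length at least $w(u,v)$. This gives (b), and it shows that every agent has distance cost at least $D$ in any network. Since $\OPT$ is connected and each edge is paid for twice, (a) follows. For (c), sum $w(u,v)\le r(u)+r(v)$ over the edges of the path. For (d), take a walk that traverses each edge of a minimum spanning tree twice, and let $\pi(u)$ be the length covered before the first visit to $u$.\qed
\end{proof}

The next lemma reduces the social cost of an equilibrium to that of a spanning tree. This approach goes back to Albers, Eilts, Even-Dar, Mansour, and Roditty~\cite{AEEMR} and is also used in~\cite{GLW}.

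\begin{lemma}\label{lem:tree}
Let $T$ be a spanning tree of the host graph and let $z\in V$. Then $w(T)\le d_T(z,V)$ and
\[
2(\alpha+n-1)\,w(T)\ \le\ \cost(T)\ \le\ 2\alpha\,w(T)+2(n-1)\,d_T(z,V).
\]
If $G$ is in $k$-BSE and contains $T$, then $\cost(G)\le\cost(T)$.
\end{lemma}

\begin{proof}
Every edge of $T$ lies on a path starting at $z$, and it separates at least $2(n-1)$ ordered pairs of nodes. This gives the first two inequalities. The third follows from $d_T(u,v)\le d_T(u,z)+d_T(z,v)$. Finally, an agent $u$ who deletes all her edges of $G$ outside $T$ has cost at most $\cost(u,T)$ afterwards. This move is not improving, so $\cost(u,G)\le\cost(u,T)$.\qed
\end{proof}

For extreme parameter values we use the known bounds for pairwise stability.

\begin{theorem}[Gawendowicz, Lenzner, and Weyand~\cite{GLW}]\label{thm:known}
Every pairwise stable M-BGNCG network $G$ satisfies $\cost(G)\le\min\{\alpha+1,\,2(n-1)\}\cdot\cost(\OPT)$.
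\end{theorem}

\section{The M-BGNCG with Coalitions of a Given Size}

This section proves our main result. We begin with the lower bounds. We then bound the distance cost and the edge cost of networks in $k$-BSE from above.

The first construction below is the star from~\cite{GLW}, with weights adapted to the coalition size. The second one is new.

\begin{theorem}\label{thm:lower}
The PoA of the M-BGNCG is at least
\begin{enumerate}
\item[(1)] $\frac14\min\{n,\,1+\alpha/k\}$ for $k$-BSE,
\item[(2)] $\frac1{16}\min\{n,\sqrt\alpha\}$ for BSE.
\end{enumerate}
\end{theorem}

\begin{proof}
Both equilibria are trees. An improving move must result in a connected network, so an improving move from a tree adds at least one edge.

\paragraph{Proof of (1):}
Let $\delta=2k/(\alpha+k)<2$, so that $\alpha\delta=k(2-\delta)$. Take a node $c$ and $n-1$ leaves, which have distance $1$ from $c$ and distance $\delta$ from each other. Let $G$ be the star with center $c$.

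Suppose that an improving move of at most $k$ agents leads to $G'$. Some component of $G'-c$ contains a new edge, and some node $y$ of this component is adjacent to $c$. Thus $y$ is in the coalition, and her edge cost rises by at least $\alpha\delta$. She can only get closer to leaves in the coalition, which saves at most $(k-1)(2-\delta)<\alpha\delta$. Hence $G$ is in $k$-BSE.

A star $S$ has social cost $2(\alpha+n-1)w(S)$. Comparing $G$ with a star centered at a leaf yields
\[
\frac{\cost(G)}{\cost(\OPT)}\ge\frac{n-1}{1+(n-2)\delta}\ge\frac12\min\Big\{n-1,\frac1\delta\Big\}\ge\frac14\min\Big\{n,1+\frac\alpha k\Big\}.
\]

\paragraph{Proof of (2):}
By the construction for (1) with $k=n$, some instance has a BSE. So the PoA is at least $1$, and we may assume $\min\{n,\sqrt\alpha\}\ge4$. Let $\ell=2^m$ be the largest power of two with $\ell\le\frac12\min\{n,\sqrt\alpha\}$. Then $m\ge1$, $2\ell^2\le\alpha/2$, and $\ell+m+1\le n$.

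The host metric is the distance in the tree $T^\ast$ that consists of
\begin{itemize}
\item[$\bullet$] a path $p_0,\dots,p_m$, where $\{p_i,p_{i+1}\}$ has length $2^i$,
\item[$\bullet$] a set $Y$ of $\ell$ leaves, attached to $p_0$ by edges of length $2$, and
\item[$\bullet$] a set $B$ of $n-\ell-m-1$ leaves, attached to $p_0$ by edges of length $1/(2n)$.
\end{itemize}
In particular, $w(p_i,y)=2^i+1$ for $y\in Y$. The network $G$ arises from $T^\ast$ by attaching the nodes of $Y$ to $p_m$ instead of $p_0$. For $u,v\notin Y$ we have $d_G(u,v)=w(u,v)$. For $y\in Y$ and every $u\in V$ we have $d_G(u,y)\le w(u,y)+2\ell$.

Suppose that an improving move leads from $G$ to $G'$. An agent outside $Y$ can lower her distance cost by at most $2\ell^2\le\alpha/2$, and agents outside the coalition receive no new edges. Therefore,
\begin{equation}\label{eq:budget}
\text{for every $u\notin Y$, the total length of the edges at $u$ grows by less than $1/2$.}
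\end{equation}

Let $U_i=B\cup\{p_0,\dots,p_i\}$. We show by induction that for $0\le i<m$ the edge $\{p_i,p_{i+1}\}$ is the one and only edge of $G'$ that leaves $U_i$. Since $G'$ is connected, it suffices to exclude all other edges.

Let $i=0$. Every edge leaving $U_0$ has length at least $1$, so by~\eqref{eq:budget} no node of $B$ has such an edge. Again by~\eqref{eq:budget}, the edges at $p_0$ have total length less than $|B|/(2n)+3/2<2$. Every edge from $p_0$ that leaves $U_0$, except $\{p_0,p_1\}$, has length at least $2$ and is thus excluded.

Let $1\le i<m$. By induction, $G'$ contains $\{p_{i-1},p_i\}$, and every edge that leaves $U_i$ starts at $p_i$. By~\eqref{eq:budget}, such an edge has length less than $2^i+1/2$. This excludes edges to $Y$, which have length $2^i+1$, and edges to $p_j$ with $j\ge i+2$, which have length at least $3\cdot2^i$. The induction is complete.

It follows that every new edge lies inside $Y$ or inside $B$. Moreover, $Y$ is attached to the rest of $G'$ only through $p_m$, and $B$ only through $p_0$. For $y\in Y$ and $u\notin Y$ we get
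\[
d_{G'}(u,y)\ge w(u,p_m)+w(p_m,y)=d_G(u,y).
\]
So only distances within $Y$ can decrease.

If $Y$ contains a new edge, then its component in $G'[Y]$ has a node that is adjacent to $p_m$. This node is in the coalition, pays at least $4\alpha$ more, and saves at most $2\ell^2\le\alpha/2$. If $B$ contains a new edge, then in the same way some node of $B$ has a new edge and keeps her edge to $p_0$. She pays more and saves nothing. Both cases are impossible, so $G$ is in BSE.

We have $w(G)\ge\ell^2$ and $d_{T^\ast}(p_0,V)\le\sum_{i=1}^m(2^i-1)+2\ell+\frac12\le4\ell$. Lemma~\ref{lem:tree} now gives
\[
\frac{\cost(G)}{\cost(T^\ast)}\ge\frac{2(\alpha+n-1)\,\ell^2}{2(\alpha+n-1)\,4\ell}=\frac\ell4\ge\frac1{16}\min\{n,\sqrt\alpha\},
\]
as claimed.\qed
\end{proof}

We turn to the upper bound. For the rest of this section, $G$ is a network in $k$-BSE, and
\[
q=\min\{k,\lfloor\sqrt\alpha\rfloor\},\qquad K=\frac\alpha q,\qquad\beta=\frac\alpha n,\qquad\Delta=\min_{u\in V}d_G(u,V).
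\]
All coalitions that we use have at most $q$ members. Note that $q\le K\le\max\{\alpha/k,\,2\sqrt\alpha\}$. Our goal is a social cost ratio of $\bigO(K)$.

We first bound the distance cost. As in~\cite{GLW}, we find a well-connected group of nodes near $v^\ast$ and let badly connected nodes link to it. The difference is that a group of only $q$ nodes turns out to be enough.

\begin{theorem}\label{thm:dist}
If $q\ge2$, then $\Delta\le56KD$.
\end{theorem}

\begin{proof}
If $q>n/2$, then Lemma~\ref{lem:metric}(c) gives $\Delta\le2nD\le4KD$. So let $q\le n/2$.

We use one type of move. Let $s>0$, and take $q$ agents $u$ with $r(u)\le s$. They order themselves along a path and add those of its edges that are missing in $G$. Each of these edges has length at most $2s$. Hence each member pays at most $4\alpha s$ more, no distance increases, and any two members end up at distance at most $2qs\le2Ks$.

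Let $\rho=2D/n$. At least $n/2$ nodes satisfy $r(u)\le\rho$. Let $S$ consist of $q$ of them, and apply the move to $S$ with $s=\rho$. Some member $c\in S$ does not improve, and so
\begin{equation}\label{eq:core}
d_G(c,S)\le4\alpha\rho+q\cdot2K\rho=6\alpha\rho.
\end{equation}

We claim that for every $s\ge\rho$, fewer than $q-1$ nodes $v$ satisfy both $r(v)\le s$ and $d_G(c,v)>18Ks$. Otherwise, let $F$ consist of $q-1$ such nodes, apply the move to $F\cup\{c\}$, and call the result $G'$. The distance cost of $c$ drops by more than $16(q-1)Ks\ge8\alpha s$. For $v\in F$ and $x\in S$ we have
\[
d_G(v,x)>18Ks-d_G(c,x)\qquad\text{and}\qquad d_{G'}(v,x)\le2Ks+d_G(c,x).
\]
We sum over $x\in S$ and use~\eqref{eq:core}. The distance cost of $v$ drops by more than $16qKs-12\alpha\rho\ge4\alpha s$. So the move is improving, and this contradiction proves the claim.

Let $N(\theta)$ be the number of nodes $v$ with $d_G(c,v)>\theta$. By Lemma~\ref{lem:metric}(c), $N(\theta)=0$ for $\theta\ge2D$. For $\theta\ge18K\rho$, the claim with $s=\theta/(18K)$ shows that $N(\theta)\le q+|\{v:18K\,r(v)>\theta\}|$. Therefore
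\[
d_G(c,V)=\int_0^{2D}N(\theta)\,d\theta\le18K\rho n+2qD+18KD\le56KD,
\]
which bounds $\Delta$.\qed
\end{proof}

It remains to bound the edge cost. Fix a node $z$ with $d_G(z,V)=\Delta$ and a shortest-path tree $T$ of $G$ rooted at $z$. Let $h(v)=d_G(z,v)$. For $v\ne z$, let $e_v$ be the edge from $v$ to its parent, let $t_v$ be the length of $e_v$, and let $T_v$ be the set of descendants of $v$, including $v$. Then
\begin{equation}\label{eq:sums}
w(T)=\sum_{v\ne z}t_v\qquad\text{and}\qquad\Delta=\sum_{v\in V}h(v)=\sum_{v\ne z}t_v\,|T_v|.
\end{equation}

Our next move deletes edges of $T$. Since $G$ may contain cycles, this could lengthen the shortest paths of a coalition member. The following lemma lets us restrict the deletions to bridges, whose effect we can control.

\begin{lemma}\label{lem:bridge}
Let $v\ne z$. If $|T_v|\le\beta/4$ and $t_v>4h(v)/\beta$, then $e_v$ is a bridge of $G$.
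\end{lemma}

\begin{proof}
Let $e$ be any edge on a cycle $C$ of $G$. An endpoint that deletes $e$ saves $\alpha w(e)$, and each of her distances grows by at most $w(C)$. Since $G$ is stable,
\begin{equation}\label{eq:cycle}
w(e)\le w(C)/\beta.
\end{equation}

Suppose that $e_v$ is not a bridge. Then $G$ has an edge $f=\{x,y\}\ne e_v$ with $x\in T_v$ and $y\notin T_v$. The cycle $C$ in $T+f$ contains $e_v$. Let $Q$ be the part of $C$ that descends from $v$ to $x$ and then follows $f$. It has at most $|T_v|\le\beta/4$ edges, so $w(Q)\le w(C)/4$ by~\eqref{eq:cycle}. Since $h(y)\le h(x)+w(f)=h(v)+w(Q)$, we obtain
\[
w(C)\le h(x)+w(f)+h(y)\le2h(v)+w(C)/2.
\]
Thus $w(C)\le4h(v)$. Now~\eqref{eq:cycle} gives $t_v\le4h(v)/\beta$, a contradiction.\qed
\end{proof}

The next theorem is the core of the upper bound. It replaces the estimate $w(T)\le\Delta$, which would lose a factor of $\beta$ in the PoA.

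\begin{theorem}\label{thm:weight}
If $q\ge3$ and $1\le\beta\le q$, then
\[
w(T)\le\frac{88\Delta}\beta+\frac{nD}q+236KM.
\]
\end{theorem}

\begin{proof}
The idea is as follows. If $T$ is too heavy, then many agents pay for long bridges. We find a group of them that lie close together in the host graph. They give up their bridges and connect through one agent $a$, who keeps hers. As $a$ may save nothing on edges, her new edge has to be very short. We therefore choose $a$ together with a nearby partner $b$, who links her to the group.

\paragraph{Step 1: Discarding edges of small total weight.}
Let $X$ be the set of nodes $v\ne z$ that satisfy
\[
\text{(i) }|T_v|\le\frac\beta4,\qquad
\text{(ii) }t_v>\frac{4h(v)}\beta,\qquad
\text{(iii) }r(v)\le\frac{qM}n,\qquad
\text{(iv) }t_v>\frac{16qM}n.
\]
We call $\sum_{v\in S}t_v$ the \emph{weight} of a set $S\subseteq V\setminus\{z\}$. By~\eqref{eq:sums}, the nodes that violate (i) have weight at most $4\Delta/\beta$, and so do the nodes that violate (ii). At most $nD/(qM)$ nodes violate (iii), so by Lemma~\ref{lem:metric}(b) their weight is at most $nD/q$. The nodes that violate (iv) have weight at most $16qM\le16KM$.

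Let $W$ be the weight of $X$ and let $m=|X|$. It suffices to derive a contradiction from
\begin{equation}\label{eq:heavy}
W>220KM+80\Delta/\beta.
\end{equation}
Under this assumption, Lemma~\ref{lem:metric}(b) gives $m\ge W/M>220q$. By Lemma~\ref{lem:bridge}, $e_v$ is a bridge for every $v\in X$. Let $\pi$ be the map from Lemma~\ref{lem:metric}(d).

\paragraph{Step 2: Choosing $a$ and $b$.}
By~\eqref{eq:sums}, at least $m/2$ nodes of $X$ satisfy $h(v)\le2\Delta/m$. The $\pi$-values of two of them differ by at most $2M/(m/2-1)\le8M/m$. So there are distinct $a,b\in X$ with
\begin{equation}\label{eq:pair}
w(a,b)\le\frac{8M}m\qquad\text{and}\qquad h(a)\le h(b)\le\frac{2\Delta}m.
\end{equation}
We have $a\notin T_b$, since otherwise $h(a)\ge h(b)+t_a>h(b)$.

\paragraph{Step 3: Choosing the group.}
The set $X'=\{v\in X:t_v\ge W/(2m)\}$ has weight at least $W/2$. Partition $[0,2M]$ into $\lceil m/q\rceil\le2m/q$ intervals of length at most $2qM/m$. For each interval, split the nodes of $X'$ whose $\pi$-value lies in it into groups of $q-2$ nodes and at most one smaller group. As $q\ge3$, there are at most $2m/q+m/(q-2)\le5m/q$ groups in total. Hence some group has weight at least $qW/(10m)$.

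From this group, remove $b$ and all nodes $v$ with $a\in T_v$, and call the remaining set $Y$. By~\eqref{eq:pair}, $\beta\le q$, and~\eqref{eq:heavy}, the removed weight is at most
\[
t_b+h(a)\le\frac{4\Delta}m\le\frac{4q\Delta}{\beta m}\le\frac{qW}{20m}.
\]
Consequently,
\begin{equation}\label{eq:group}
\sum_{y\in Y}t_y\ge\frac{qW}{20m}.
\end{equation}
Let $R=Y\cup\{b\}$. By construction, $a\notin T_v$ for all $v\in R$.

\paragraph{Step 4: The move.}
Let $P$ be the path in the host graph that visits $a$, then $b$, and then the nodes of $Y$ in the order of their $\pi$-values. The coalition $R\cup\{a\}$ has at most $q$ members. It deletes the edges $e_v$ for $v\in R$ and adds the missing edges of $P$. Call the result $G'$.

By (iii) and (iv), every edge $e$ of $P$ satisfies
\begin{equation}\label{eq:short}
w(e)\le2qM/n<t_v/8\qquad\text{for all }v\in R.
\end{equation}
In particular, no edge of $P$ is deleted. Let $\lambda_v$ be the length of $P$ between $a$ and $v$. We claim that
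\begin{equation}\label{eq:lambda}
\lambda_v\le t_v/4\qquad\text{for all }v\in R.
\end{equation}
For $v=b$ this follows from~\eqref{eq:short}. The part of $P$ inside $Y$ has length at most $2qM/m$, because the $\pi$-values of $Y$ lie in one interval. For $y\in Y$, we use $m\le n$ and $W\ge48qM$ to get
\[
\lambda_y\le\frac{4qM}n+\frac{2qM}m\le\frac{6qM}m\le\frac W{8m}\le\frac{t_y}4.
\]

\paragraph{Step 5: Agent $a$ improves.}
We first show that
\begin{equation}\label{eq:noloss}
d_{G'}(a,x)\le d_G(a,x)\qquad\text{for all }x\in V.
\end{equation}
Take a simple shortest path from $a$ to $x$ in $G$. If it contains no deleted edge, we are done. Otherwise, let $e_v$ with $v\in R$ be the last deleted edge on it. This edge is a bridge that separates $T_v$ from $a$, so the path traverses it towards $v$. The part of the path from $a$ to $v$ thus has length at least $t_v\ge\lambda_v$. Replacing it by the part of $P$ from $a$ to $v$ gives a walk in $G'$ that is no longer. This proves~\eqref{eq:noloss}, and it shows that $G'$ is connected.

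For $y\in Y$, every path from $a$ to $y$ in $G$ uses $e_y$. Hence $d_G(a,y)\ge t_y$, whereas $d_{G'}(a,y)\le t_y/4$ by~\eqref{eq:lambda}. By~\eqref{eq:noloss}, \eqref{eq:group}, and~\eqref{eq:heavy}, the distance cost of $a$ drops by at least
\[
\frac34\cdot\frac{qW}{20m}>\frac{660\,qKM}{80m}>\frac{8\alpha M}m.
\]
Her edge cost rises by at most $\alpha w(a,b)\le8\alpha M/m$. So $a$ improves.

\paragraph{Step 6: Every agent $v\in R$ improves.}
Agent $v$ gives up $e_v$ and receives at most two edges of $P$. By~\eqref{eq:short}, her edge cost drops by at least $\frac34\alpha t_v$. To bound her distance cost, we route through $a$ and use~\eqref{eq:noloss} and the minimality of $\Delta$:
\[
d_{G'}(v,V)\le n\lambda_v+d_G(a,V)\le n\lambda_v+n\,h(a)+\Delta\le n\lambda_v+n\,h(a)+d_G(v,V).
\]
Since $n\le\alpha$, inequality~\eqref{eq:lambda} gives $n\lambda_v\le\alpha t_v/4$. We also have $h(a)\le\beta t_v/4$. For $v=b$ this follows from $h(a)\le h(b)$ and (ii). For $v\in Y$ it follows from
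\[
h(a)\le\frac{2\Delta}m\le\frac{\beta W}{40m}\le\frac{\beta t_v}{20}.
\]
Thus $n\,h(a)\le\alpha t_v/4$, and the distance cost of $v$ rises by at most $\frac12\alpha t_v$. As $t_v>0$, agent $v$ improves.

We have found an improving move of at most $q\le k$ agents. This is a contradiction, so~\eqref{eq:heavy} is false.\qed
\end{proof}

Together with the lower bounds, Theorems~\ref{thm:dist} and~\ref{thm:weight} yield our main result.

\begin{theorem}\label{thm:main}
For all $\alpha\ge1$ and $2\le k\le n$, the PoA for M-BGNCG networks in $k$-BSE is in
\[
\Theta\Big(\min\Big\{n,\ \sqrt\alpha+\frac\alpha k\Big\}\Big).
\]
\end{theorem}

\begin{proof}
Every network in BSE is in $k$-BSE, so both parts of Theorem~\ref{thm:lower} apply. This gives the lower bound.

Let $G$ be in $k$-BSE. By Theorem~\ref{thm:known}, its social cost ratio is at most $2n$. Since $K\le2\sqrt\alpha+\alpha/k$, it remains to show that the ratio is at most $10^4K$.

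If $q\le2$, then Theorem~\ref{thm:known} bounds the ratio by $\alpha+1\le4K$. If $\beta>q$, then $K>n$, and the ratio is at most $2K$. So let $q\ge3$ and $\beta\le q$. By Lemma~\ref{lem:tree},
\[
\cost(G)\le2\alpha\,w(T)+2n\Delta.
\]
If $\beta<1$, then $w(T)\le\Delta$ and Theorem~\ref{thm:dist} give $\cost(G)\le4n\Delta\le224KnD$. If $\beta\ge1$, then Theorems~\ref{thm:weight} and~\ref{thm:dist} give
\[
\cost(G)\le178\,n\Delta+2KnD+472K\alpha M\le9970\,KnD+472K\alpha M.
\]
In both cases, Lemma~\ref{lem:metric}(a) shows that $\cost(G)\le10^4K\cdot\cost(\OPT)$.\qed
\end{proof}

The case $k=n$ settles the PoA of strong equilibria. Comparing the terms $\sqrt\alpha$ and $\alpha/k$ shows how much cooperation is needed to attain it.

\begin{corollary}\label{cor:bse}
For all $\alpha\ge1$, the PoA for M-BGNCG networks in BSE is in $\Theta(\min\{n,\sqrt\alpha\})$. For $\alpha\in o(n^2)$, the PoA for $k$-BSE is of the same order if and only if $k\in\Omega(\sqrt\alpha)$.
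\end{corollary}

\section{The M-BGNCG with Neighborhood Moves}

A neighborhood move may involve any number of agents, but all its new edges share one endpoint. We show that such moves do not guarantee a PoA of $\bigO(\sqrt\alpha)$. The construction again uses paths with geometrically growing edge lengths.

\begin{theorem}\label{thm:bne}
For $1\le\alpha\le n$, the PoA for M-BGNCG networks in BNE is in $\Omega(\min\{\alpha,\sqrt n+\alpha^{2/3}\})$. In particular, it is in $\Theta(\alpha)$ for $\alpha\le\sqrt n$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem~\ref{thm:known}. As the PoA is at least $1$, we may assume $\alpha\ge2^{15}$. Let $m\ge0$ be the smallest integer with $2^m\ge\min\{\alpha^{1/3},\alpha/\sqrt n\}$, and put $s=2^m$ and $L=\alpha/(8s)$. From $s\le2\alpha^{1/3}$ we get $8s^2\le\alpha$. Hence
\[
s\le L\le\frac n8\qquad\text{and}\qquad L\ge\frac1{16}\min\big\{\alpha,\max\{\alpha^{2/3},\sqrt n\}\big\}.
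\]

\paragraph{The instance.}
Take a node $c$, and partition the other nodes into \emph{legs}, each with at least $s$ and at most $2s$ nodes. In each leg, choose nodes $x_0,\dots,x_m$ and give them the \emph{heights} $\eta(x_i)=2^i$. All other nodes of the leg have height $1$. For $u,v\ne c$ let
\[
w(c,u)=L+s-\eta(u),\qquad
w(u,v)=\begin{cases}|\eta(u)-\eta(v)|&\text{if $u,v$ are in the same leg,}\\ \eta(u)+\eta(v)&\text{otherwise.}\end{cases}
\]
On $V\setminus\{c\}$ these are distances in a tree. The triangle inequalities that involve $c$ follow from $|\eta(u)-\eta(v)|\le w(u,v)\le2s\le2L\le w(c,u)+w(c,v)$.

The network $G$ is a tree rooted at $c$. For each leg it contains the path $c,x_m,\dots,x_0$, and the other nodes of the leg are children of $x_0$. Distances to $c$ and distances within a leg equal the host distances. For $u,v$ in different legs, $d_G(u,v)=w(u,c)+w(c,v)\in[2L,4L]$. This has two consequences. A distance can only decrease between nodes of different legs, by a path that avoids $c$. Also, the distances from an agent to the nodes of one other leg sum to at most $8Ls=\alpha$.

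\paragraph{Stability.}
Suppose that an agent $u$ has an improving neighborhood move with set $A$ of new neighbors. Since $G$ is a tree, $A\ne\emptyset$. The agents in $A$ lose no edges, so their distance costs must decrease. It follows that $c\notin A$, that $u\ne c$, and that the number $j$ of agents of $A$ outside the leg of $u$ is at least $1$.

Call a leg \emph{touched} if it meets $A\cup\{u\}$. At most $j+1$ legs are touched, and the other legs can still be entered only through $c$. So for each agent in $A\cup\{u\}$, the decreases of her distances add up to at most $j\alpha$.

Agent $u$ pays at least $j\alpha(\eta(u)+1)$ for her edges to other legs. She saves nothing by deleting the edge to a child, because she then needs a new edge into the subtree of that child, which is at least as long. Thus she must delete the edge to her parent, and this edge must be longer than $j\,\eta(u)$. Its length is at most $\eta(u)$ unless $u$ is the node $x_m$ of her leg. We conclude that $u=x_m$, that she deletes $\{u,c\}$, and that $js<L$. By the choice of $s$, one of two cases applies.

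If $s\ge\alpha^{1/3}$, then $j<L/s=\alpha/(8s^2)<s$. An agent of $A$ in another leg pays more than $\alpha s$ and saves at most $j\alpha$, so she does not improve.

If $s\ge\alpha/\sqrt n$, we consider $u$ herself. After the move, a simple path from $u$ to $c$ starts with an edge to a node $v$ in another leg. Its length is at least $w(u,v)+w(v,c)=L+2s$. So the distance from $u$ to each node outside the touched legs grows by at least $2s$. The touched legs contain at most $2s(j+1)<4L\le n/2$ nodes. Hence these increases add up to at least $ns\ge\alpha^2/s\ge\alpha L$, which cancels the saving on $\{u,c\}$. The $j$ edges to other legs cost more than the remaining gain of at most $j\alpha$, so $u$ does not improve.

Therefore $G$ is in BNE.

\paragraph{The social cost ratio.}
Every node other than $c$ has at least $n-1-2s\ge n/2$ nodes at distance at least $2L$. Thus $\cost(G)\ge n^2L/2$. The heights in a leg sum to at most three times its size. So a star centered at a node of height $1$ has weight at most $4n+2L\le5n$, and its social cost is at most $2(\alpha+n)\cdot5n\le20n^2$. The ratio is therefore at least $L/40$.\qed
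\end{proof}

\section{Conclusion and Outlook}

We have determined how the PoA of the M-BGNCG depends on the size of the admissible coalitions. Apart from the cap at $\Theta(n)$, it falls in proportion to $1/k$ until $k$ reaches about $\sqrt\alpha$, and larger coalitions change it by at most a constant factor. The form of the cooperation matters as well. For $\alpha\le\sqrt n$, moves that are centered at a single agent give asymptotically no better guarantee than pairwise stability, no matter how many agents consent to them.

For BNE, we do not have matching bounds when $\alpha$ lies between $\sqrt n$ and $n^2$. We have also not tried to optimize the constants in Theorem~\ref{thm:main}. Finally, our upper bound applies to every equilibrium that exists, but it does not say which instances have one. Since coalitions of size about $\sqrt\alpha$ already achieve the optimal order of the PoA, they are a natural setting in which to study the existence of exact or approximate equilibria.

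\begin{thebibliography}{99}

\bibitem{AEEMR}
Albers, S., Eilts, S., Even-Dar, E., Mansour, Y., Roditty, L.: On Nash equilibria for a network creation game. ACM Trans. Econ. Comput. \textbf{2}(1) (2014)

\bibitem{AFM}
Andelman, N., Feldman, M., Mansour, Y.: Strong price of anarchy. Games Econ. Behav. \textbf{65}(2) (2009)

\bibitem{GNCG}
Bil\`o, D., Friedrich, T., Lenzner, P., Melnichenko, A.: Geometric network creation games. In: SPAA (2019). arXiv:1904.07001

\bibitem{CP}
Corbo, J., Parkes, D.C.: The price of selfish behavior in bilateral network formation. In: PODC (2005)

\bibitem{DHMZ}
Demaine, E.D., Hajiaghayi, M., Mahini, H., Zadimoghaddam, M.: The price of anarchy in network creation games. ACM Trans. Algorithms \textbf{8}(2) (2012)

\bibitem{NCG}
Fabrikant, A., Luthra, A., Maneva, E., Papadimitriou, C.H., Shenker, S.: On a network creation game. In: PODC (2003)

\bibitem{Euclid}
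Friedemann, W., Friedrich, T., Gawendowicz, H., Lenzner, P., Melnichenko, A., Peters, J., Stephan, D., Vaichenker, M.: Efficiency and stability in Euclidean network design. In: SPAA (2021)

\bibitem{FGLZ}
Friedrich, T., Gawendowicz, H., Lenzner, P., Zahn, A.: The impact of cooperation in bilateral network creation. In: PODC (2023). arXiv:2207.03798

\bibitem{GLW}
Gawendowicz, H., Lenzner, P., Weyand, L.: Cooperation in bilateral generalized network creation. arXiv:2510.00239 (2025)

\bibitem{JW}
Jackson, M.O., Wolinsky, A.: A strategic model of social and economic networks. J. Econ. Theory \textbf{71}(1) (1996)

\bibitem{JK}
Janus, T., de Keijzer, B.: On strong equilibria and improvement dynamics in network creation games. In: WINE (2017). arXiv:1711.03466

\bibitem{PoA}
Koutsoupias, E., Papadimitriou, C.H.: Worst-case equilibria. In: STACS (1999)

\bibitem{RSL}
Rosenkrantz, D.J., Stearns, R.E., Lewis, P.M.: An analysis of several heuristics for the traveling salesman problem. SIAM J. Comput. \textbf{6}(3) (1977)

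\end{thebibliography}

\end{document}
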